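\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\l{\lambda}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CG}{\mathcal G}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CX}{\mathcal X}
\newcommand{\bc}{\mathbf c}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Totally nonnegative conjugacy classes]{A regularity theorem for totally nonnegative conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

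\begin{abstract}
Let $G_{\ge0}$ be the totally nonnegative monoid of a pinned reductive group $G$. We show that the elements of $G_{\ge0}$ with semisimple part in a given class can be compactified to a contractible regular CW complex with an explicit face poset, in which each conjugacy class is an explicit union of cells. For a regular semisimple class this complex is a closed ball, and so is the Hausdorff quotient of the totally nonnegative part by the positive torus. We also show that the Jordan decomposition conjectured by He and Lusztig fails for $GL_4$ as stated, and we prove a corrected form for every $G$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a connected reductive group $G$ over $\BC$ with a pinning, and let $W$ be its Weyl group. The totally nonnegative monoid $G_{\ge0}$ of \cite{Lu94} is a union of cells $G_{v,w,>0}$ with $v,w\in W$. Our subject is the topology of $C\cap G_{\ge0}$, where $C$ is a conjugacy class of $G$. We begin with what is known.

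By \cite{Lu94,Lu19}, the semisimple part of any element of $G_{\ge0}$ is conjugate into the positive torus $T_{>0}$. He and Lusztig \cite[Theorem 2.1]{HL} proved that

(a) every cell $G_{v,w,>0}$ has a regular semisimple element; all its elements are regular semisimple exactly when $v$ and $w$ both have full support; and, for $G$ almost simple, all its elements are regular exactly when one of $v,w$ has full support.

They also showed that the class of any regular element of $T_{>0}$ meets the largest cell, and conjectured the same for every cell. For unipotent classes, Chen and Xie \cite{CX} proved that

(b) each cell of the unipotent part of $G_{\ge0}$ lies in one conjugacy class, which depends only on the supports of $v$ and $w$.

The global shape of an isospectral set was found in the tridiagonal case by Tomei \cite{To}, and in its Lie algebra generalization by Bloch, Flaschka and Ratiu \cite{BFR}:

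(c) the symmetric tridiagonal matrices with nonnegative off-diagonal entries and a given simple spectrum form a cell complex isomorphic to the permutohedron.

Here we determine $C\cap G_{\ge0}$ up to homeomorphism, together with its partition by the cells $G_{v,w,>0}$, for all $G$ and all $C$. For $t\in T_{>0}$ let $F_t$ be the set of $g\in G_{\ge0}$ whose semisimple part is conjugate to $t$. As a first step we divide $F_t$ into cells, each inside one conjugacy class, and find their closure relations (Theorem \ref{cells}). Our main result (Theorem \ref{main}) says that $F_t$ is the complement of a subcomplex in a finite regular CW complex with an explicit face poset. The Hausdorff quotient of $F_t$ by $T_{>0}$-conjugation is a regular CW complex too. Both complexes are closed balls when $t$ is regular. For example, the totally nonnegative $n\times n$ matrices with $n$ given distinct positive eigenvalues form, modulo positive diagonal similarity, a closed ball of dimension $(n-1)^2$. The complex in (c) appears as one of its closed cells. We also find that $\overline C\cap G_{\ge0}$ is always empty or contractible.

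Regularity theorems are known for unipotent groups \cite{Her}, flag varieties \cite{GKL,BH} and the wonderful compactification \cite{HX} (see also \cite{EK}). Those spaces are unions of Bruhat-type cells, whereas $F_t$ cuts across the cells of $G_{\ge0}$. Our main tool is an atlas of $F_t$, indexed by $Wt$, which identifies open subsets of $F_t$ with unions of cells of $U^+_{\ge0}\times U^-_{\ge0}$. Charts indexed by orderings of the eigenvalues were used for tridiagonal matrices in \cite{LST}, and the idea of studying an element through its classes under two opposite Borel subgroups occurs in \cite{Re}. Given the atlas, we follow \cite{GKL,BH} in combining an induction on links with the Poincar\'e conjecture.

The last section concerns the Jordan decomposition $g=g_sg_u$ of $g\in G_{\ge0}$. According to \cite[Conjecture 3.1]{HL}, the centralizer $H$ of $g_s$ should have a weak pinning for which $g_u\in H_{\ge0}$ and for which certain cones in representations coincide. We show that these cones can differ. We then construct a pinning of $H$, depending only on $g_s$, for which $g_u\in H_{\ge0}$, one cone is contained in the other, and equality holds at the level of flag varieties.

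\section{Preliminaries on total positivity}

\subsection{Notation}
Let $(B^+,B^-,T,x_i,y_i;i\in I)$ be the pinning. It defines a split real form of $G$. Let $U^\pm$ be the unipotent radical of $B^\pm$, let $\Phi$ be the root system, and let $\a_i$, $s_i$ be the simple roots and reflections. We view the support $\supp(w)$ of $w\in W$ as a subset of $I$. Closures refer to the classical topology.

For $K\subset I$ we have the standard parabolic subgroups $P_K^\pm$, with unipotent radicals $R_K^\pm$ and common Levi subgroup $L_K$. Put $U_K^\pm=U^\pm\cap L_K$. Let $\Phi_K$ and $W_K$ be the root system and Weyl group of $L_K$, let $w_K$ be the longest element of $W_K$, and let $W^K$ be the set of minimal representatives of $W/W_K$. We call $\tau\in T_{>0}$ {\it $K$-regular} if $\a(\tau)\ne1$ for all $\a\in\Phi_K$. Equivalently, the $W_K$-orbit of $\tau$ is free, or again $Z_{L_K}(\tau)=T$.

Let $u\mapsto u_K$ be the projection $U^\pm\to U^\pm_K$. Let $\chi=(\chi_i):U^\pm\to\BC^I$ be the homomorphism with $\chi_i(x_j(a))=\chi_i(y_j(a))=\delta_{ij}a$. For $g=u^-su^+\in U^-TU^+$ we put
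$$[g]=s,\qquad \chi^\pm(g)=\chi(u^\pm),\qquad g_K=u_K^-su_K^+.$$
{\it Transposition} is the antiautomorphism which fixes $T$ pointwise and exchanges $x_i(a)$ and $y_i(a)$. The elements $x_i(a)$ and $y_j(b)$ commute for $i\ne j$, and
\begin{equation}\label{xy}
x_i(a)y_i(b)=y_i\Big(\frac b{1+ab}\Big)\,\a_i^\vee(1+ab)\,x_i\Big(\frac a{1+ab}\Big).
\end{equation}

\subsection{The monoid $G_{\ge0}$}\label{facts}
For a reduced expression $w=s_{i_1}\cdots s_{i_n}$, the products $x_{i_1}(a_1)\cdots x_{i_n}(a_n)$ with all $a_k>0$ form a cell $U^+_{w,>0}\cong\BR_{>0}^n$. The cell $U^-_{w,>0}$ is defined likewise. Allowing $a_k\ge0$ gives the closure, which is $\bigsqcup_{w'\le w}U^\pm_{w',>0}$; for $w=w_I$ this is $U^\pm_{\ge0}$. The map $u\mapsto u_K$ sends $U^\pm_{w,>0}$ to the cell of the largest element of $W_K$ below $w$. The monoid $G_{\ge0}$ is closed in $G$ and is the disjoint union of the cells
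$$G_{v,w,>0}=U^+_{v,>0}T_{>0}U^-_{w,>0}=U^-_{w,>0}T_{>0}U^+_{v,>0}.$$
See \cite[\S2, \S4]{Lu94}. We need three further facts.

(a) {\it $G_{v,w,>0}$ is a connected component of the set of real points of $B^-vB^-\cap B^+wB^+$.}

Indeed, it is the intersection of this set with $G_{\ge0}$, so it is closed. It is open because the double Bruhat cell is smooth of dimension $\ell(v)+\ell(w)+\dim T$ \cite[Theorem 1.1]{FZ}.

(b) \cite[Lemma 2.2]{HL} {\it If $\supp(v)=\supp(w)=K$ and $g\in G_{v,w,>0}$, then $y\i gy\in\tau U_K^+$ for some $y\in U_K^-\cap U^-_{\ge0}$ and some $\tau\in T_{>0}$ with $\a_i(\tau)>1$ for all $i\in K$.}

(c) \cite[Theorem 2.1(3)]{HL} {\it Every element of $T_{>0}U^\pm_{v,>0}$ is regular in $L_{\supp(v)}$.}

\subsection{Reflections}
The following operation is the simple reflection of a geometric crystal \cite{BK}. The case $\a_i(\tau)<1$ appears in \cite[Lemma 2.5]{HL}.

\begin{lemma}\label{refl}
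Let $i\in\supp(v)$ and $\tau\in T_{>0}$. For $b\in\tau U^+_{v,>0}$ put $c=(\a_i(\tau)\i-1)/\chi_i^+(b)$ and $\rho_i(b)=y_i(-c)\,b\,y_i(c)$. Then $\rho_i$ is a bijection $\tau U^+_{v,>0}\to s_i(\tau)U^+_{v,>0}$ which commutes with conjugation by $T_{>0}$.
\end{lemma}

\begin{proof}
Write $b=\tau u$ and move $y_i(c)$ to the left through the factors of $u$, using \eqref{xy}. After passing factors $x_i(\cdot)$ whose parameters add up to $a$, it has become $y_i(c/(1+ac))$, and the torus factors created multiply to $\a_i^\vee(1+ac)$. The number $1+ac$ lies between $1$ and $\a_i(\tau)\i$, so it is positive. Hence $uy_i(c)\in y_i(\a_i(\tau)c)\,\a_i^\vee(\a_i(\tau)\i)\,U^+_{v,>0}$, that is, $\rho_i(b)\in s_i(\tau)U^+_{v,>0}$. By \eqref{xy}, $\chi_i^+(\rho_i(b))=\a_i(\tau)\chi^+_i(b)$. So the number attached to $\rho_i(b)$ is $-c$, and $\rho_i^2=1$. The equivariance is clear.
\end{proof}

Transposing, we get a bijection $\rho_i:U^-_{w,>0}\tau\to U^-_{w,>0}s_i(\tau)$ for $i\in\supp(w)$.

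\subsection{The orbit attached to an element}\label{Q}
To $v,w\in W$ we attach
$$J^+=\supp(v),\quad J^-=\supp(w),\quad K=K(v,w)=J^+\cap J^-,\quad N^\pm=U^\pm_{J^\pm}\cap R^\pm_K.$$
The sum of a root of $N^+$ and a root of $N^-$ has a positive coefficient in $J^+-K$ and a negative one in $J^--K$. Hence {\it $N^+$ and $N^-$ commute}. Both are normalized by $L_K$, so $Q=N^-L_KN^+$ is a connected group, equal to $L_K\ltimes(N^-\times N^+)$. We recall a standard fact.

(a) {\it If a semisimple element $l$ normalizes a unipotent group $N$, then each element of $lN$ is $N$-conjugate to an element of $lZ_N(l)$. If the data are real, the conjugating element can be chosen real.}

Let $g\in G_{v,w,>0}$ and write $K(g)=K$. Then $g\in N^-g_KN^+$, and \S\ref{facts}(b) applies to $g_K$. Thus the elements of $T$ which are $L_K$-conjugate to $g_K$ form a free $W_K$-orbit
$$\CO(g)\subset T_{>0}.$$
By (a), $g_s$ is conjugate to each element of $\CO(g)$ under $Q(\BR)$.

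\subsection{Rescaling}\label{resc}
For $c\in\BR_{\ge0}^I$ let $u\mapsto c\cdot u$ be the endomorphism of $U^\pm$ given by $x_i(a)\mapsto x_i(c_ia)$ and $y_i(a)\mapsto y_i(c_ia)$. Conjugation by $T_{>0}$ on $G_{\ge0}$ amounts to the action $u^-su^+\mapsto(c\i\cdot u^-)s(c\cdot u^+)$ of $A=\BR_{>0}^I$. For $S\subset I$ let $A_S=\BR^S_{>0}\subset A$.

Put $d_i=\chi_i^+-\chi_i^-$. Let $g=u^-su^+\in G_{\ge0}$, and let $e\in\BR^I$ be such that $\chi_i^\pm(g)>0$ whenever $\pm e_i>0$. There are unique $a_i^\pm\ge0$ with $a_i^+a_i^-=\chi_i^+(g)\chi_i^-(g)$ and $a_i^+-a_i^-=e_i$, and $a_i^\pm=0$ whenever $\chi_i^\pm(g)=0$. With the convention $0/0=0$, define
$$g\<e\>=\Big(\frac{a^-}{\chi^-(g)}\cdot u^-\Big)\,s\,\Big(\frac{a^+}{\chi^+(g)}\cdot u^+\Big).$$
Then $d_i(g\<e\>)=e_i$, and $g\<e\>$ depends only on $e$ and the orbit $Ag$. Also $g\<0\>\in Ag_{K(g)}$. Treating one coordinate at a time, we see that

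(a) {\it if $e_i=d_i(g)$ for $i\notin S$, then $g\<e\>\in\overline{A_Sg}$; if moreover $e_i\neq0$ whenever $d_i(g)\ne0$, then $g\<e\>\in A_Sg$.}

Next,

(b) {\it $g\<e\>$ is a continuous function of $(g,e)$.}

To see this, note that $\chi:U^\pm_{\ge0}\to\BR_{\ge0}^I$ is proper, since $\chi_i$ is the sum of the parameters with letter $i$. We can write $u^\pm=\chi(u^\pm)\cdot\bar u^\pm$ with $\bar u^\pm$ in the compact fibre over $(1,\dots,1)$. For any such choice $g\<e\>=(a^-\cdot\bar u^-)s(a^+\cdot\bar u^+)$. Now (b) follows by passing to subsequences along which $\bar u^\pm$ converge.

Let a group $D$ act on a Hausdorff space $Z$. A {\it reduction} is a continuous $D$-invariant map $\beta:Z\to Z$ with $\beta(z)\in\overline{Dz}$ for all $z$. Then $f\circ\beta=f$ for every continuous invariant map $f$ to a Hausdorff space. So $\beta$ is a retraction, and its image is the largest Hausdorff quotient of $Z/D$, which we denote by $Z\git D$. Two reductions induce mutually inverse homeomorphisms between their images, and these respect all closed $D$-stable subsets. By (a) and (b), $g\mapsto g\<0\>$ is a reduction for $A$ on $G_{\ge0}$.

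\subsection{Flag varieties}\label{flag}
Let $\CB_{\ge0}$ be the closure of $U^-_{\ge0}B^+/B^+$ in $G/B^+$. It is stable under $G_{\ge0}$ \cite[\S8]{Lu94}. For $v\le w$ let $\CB_{v,w}$ be its intersection with $(B^-vB^+\cap B^+wB^+)/B^+$. Put $\dot s_i=x_i(-1)y_i(1)x_i(-1)$ and define $\dot w$ by reduced expressions.

Fix a reduced expression $w=s_{i_1}\cdots s_{i_n}$. There is a unique sequence $1=v_0,\dots,v_n=v$ such that $v_k\in\{v_{k-1},v_{k-1}s_{i_k}\}$ and $v_{k-1}<v_{k-1}s_{i_k}$ for all $k$. Let $\CG_{v,w}\cong\BR_{>0}^{\ell(w)-\ell(v)}$ be the set of products $g_1\cdots g_n$ with $g_k\in y_{i_k}(\BR_{>0})$ if $v_k=v_{k-1}$, and $g_k=\dot s_{i_k}$ otherwise.

(a) \cite[Theorem 11.3]{MR} {\it The map $\gamma\mapsto\gamma B^+$ is a homeomorphism $\CG_{v,w}\to\CB_{v,w}$.}

In the logarithms of these coordinates $T_{>0}$ acts by translations. So the quotient of $\CB_{v,w}$ by a vector subgroup of $T_{>0}$ is a Euclidean space.

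Put $Z_{v,w}=\bigsqcup_{v\le z\le w}\CB_{v,z}$, a closed subset of $B^-vB^+/B^+$. For $v\le z\le w$, the {\it star} of $z$ in $Z_{v,w}$ is the open subset $\bigsqcup_{z\le z'\le w}\CB_{v,z'}$. The Kazhdan--Lusztig isomorphism $\dot zU^-B^+/B^+\cong B^+zB^+/B^+\times B^-zB^+/B^+$ is $T$-equivariant, and \cite[Theorem A]{BH} gives the following.

(b) {\it This isomorphism restricts to a homeomorphism from the star of $z$ in $Z_{v,w}$ onto $\CB_{v,z}\times Z_{z,w}$, which takes $\CB_{v,z'}$ onto $\CB_{v,z}\times\CB_{z,z'}$.}

\section{Conjugacy classes and cells}

\subsection{The main results}
Let $t\in T_{>0}$. The set $F_t$ of all $g\in G_{\ge0}$ with $g_s$ conjugate to $t$ is closed, and $g\in F_t$ if and only if $\CO(g)\subset Wt$. For regular $t$ it is the totally nonnegative part of the class of $t$.

Let $\CP_t$ be the set of triples $\bc=(v,w,\CO)$ with $v,w\in W$ and $\CO\subset Wt$ a free orbit of $W_{K(v,w)}$. We order it by
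$$(v',w',\CO')\le(v,w,\CO)\iff v'\le v,\quad w'\le w,\quad\CO'\subset\CO.$$
Put $F_\bc=\{g\in G_{v,w,>0};\CO(g)=\CO\}$, so that $F_t=\bigsqcup_{\bc\in\CP_t}F_\bc$. For $\tau\in T_{>0}$ let $\Delta_\tau$ be the base of $\{\a\in\Phi;\a(\tau)=1\}$ which consists of positive roots. Choose a nonzero root vector $E_\a$ for each $\a\in\Phi$.

\begin{theorem}\label{cells}
Let $\bc=(v,w,\CO)\in\CP_t$ and $\tau\in\CO$.

(1) $F_\bc\cong\BR_{>0}^{\ell(v)+\ell(w)}$ and $\overline{F_\bc}=\bigsqcup_{\bc'\le\bc}F_{\bc'}$.

(2) $F_\bc$ is contained in the conjugacy class of
$$\tau\exp\Big(\sum_{\a\in\Delta_\tau\cap\Phi_{\supp(v)}}E_\a+\sum_{\a\in\Delta_\tau\cap\Phi_{\supp(w)}}E_{-\a}\Big).$$
\end{theorem}

In particular, the class of a regular $t$ meets $G_{v,w,>0}$ in exactly $|W|/|W_{K(v,w)}|$ connected components. This sharpens \cite[Theorem 2.1(1)]{HL} and proves the conjecture in \cite[\S2.11]{HL}.

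We call $(v,w)$, or $(v,w,\CO)$, {\it balanced} if $\supp(v)=\supp(w)$. Put
$$\hat F_t=\{g\in F_t;|d_i(g)|\le1\text{ for all }i\},\qquad F_t^\bal=\{g\in F_t;d_i(g)=0\text{ for all }i\}.$$
By \S\ref{resc}, $F_t^\bal=F_t\git A$. Moreover $g\mapsto g\<(\tanh d_i(g))_i\>$ is a homeomorphism from $F_t$ onto the open subset of $\hat F_t$ where all $|d_i|<1$, and it preserves each $A$-orbit. For disjoint subsets $S^+\subset\supp(v)$ and $S^-\subset\supp(w)$, let $\hat F_{\bc,S^+,S^-}$ be the set of $g\in F_\bc\cap\hat F_t$ with $\{i;d_i(g)=\pm1\}=S^\pm$. The homeomorphism just defined identifies $F_\bc$ with $\hat F_{\bc,\emptyset,\emptyset}$.

A finite partition of a Hausdorff space is a {\it regular CW complex} if the closure of each piece is a union of pieces and is a closed ball with that piece as its interior. Such a complex is determined by its face poset, up to a homeomorphism which matches the pieces.

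\begin{theorem}\label{main}
Let $t\in T_{>0}$.

(1) $\hat F_t$ is a regular CW complex with cells $\hat F_{\bc,S^+,S^-}$, of dimension $\ell(v)+\ell(w)-|S^+|-|S^-|$. The cell $\hat F_{\bc_1,S_1^+,S_1^-}$ lies in the closure of $\hat F_{\bc,S^+,S^-}$ if and only if $\bc_1\le\bc$ and $S_1^\pm\supset S^\pm$. If $t$ is regular, then $\hat F_t$ is a closed ball of dimension $|\Phi|$.

(2) $F_t^\bal$ is a regular CW complex whose face poset is the set of balanced elements of $\CP_t$. The cell $F_\bc\cap F_t^\bal$ has dimension $\ell(v)+\ell(w)-|\supp(v)|$. If $t$ is regular, then $F_t^\bal$ is a closed ball of dimension $|\Phi|-|I|$.

(3) The spaces $F_t$, $\hat F_t$ and $F_t^\bal$ are contractible. So is $\overline C\cap G_{\ge0}$, for each conjugacy class $C$ whose elements have semisimple part conjugate to $t$.
\end{theorem}

Theorem \ref{cells} is proved in this section and Theorem \ref{main} in the next.

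\subsection{An algebraic chart}\label{chart}
Let $K\subset I$ and let $\tau\in T_{>0}$ be $K$-regular. Let $\Omega_{K,\tau}$ be the set of elements $g=r^-lr^+\in R_K^-L_KR_K^+$ for which there exist $y,m\in U_K^-$, $p\in U_K^+$ and $x\in TU_K^+$ with
$$y\i ly=p\i\tau p,\qquad xlx\i=m\tau m\i.$$
This says that $l$ lies in the class of $\tau$ in $L_K$, which is isomorphic to $L_K/T$, and more precisely in its two open subsets $U_K^-U_K^+T/T$ and $U_K^+U_K^-T/T$. So $y$ and $p$ are unique, and $x$ is unique up to left multiplication by $T$. The element $m\i xyp\i$ commutes with $\tau$, hence lies in $T$. We normalize $x$ by $[xy]=1$, so that
$$xy=mp.$$
Then $x,y,m,p$ depend continuously on $g$. Define
$$\Theta_{K,\tau}(g)=(b^+,b^-)=(y\i lr^+y,\ xr^-lx\i)\in\tau U^+\times U^-\tau.$$
The elements $b^+\in\tau U^+$ and $b^-\in U^-\tau$ are characterized by
\begin{equation}\label{bpm}
gy\in U^-b^+,\qquad xg\in b^-B^+.
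\end{equation}

Conversely, any $(b^+,b^-)\in\tau U^+\times U^-\tau$ determines unique $p\in U_K^+$ and $m\in U_K^-$ with $b^+_K=p\i\tau p$ and $b_K^-=m\tau m\i$. Suppose that $mp\in TU_K^+U_K^-$, and factor it as $mp=xy$. Then $yb_K^+y\i=x\i b^-_Kx$. Call this element $l$, and put $g=(x\i b^-x)\,l\i\,(yb^+y\i)$. This inverts the construction. Thus

(a) {\it $\Theta_{K,\tau}$ is a homeomorphism from $\Omega_{K,\tau}$ onto the set of pairs with $mp\in TU_K^+U_K^-$. It is defined over $\BR$ and commutes with conjugation by $T$. Its inverse is jointly continuous in $\tau,b^+,b^-$.}

\subsection{Positivity of the chart}

\begin{proposition}\label{pos}
Let $\bc=(v,w,\CO)\in\CP_t$, $K=K(v,w)$ and $\tau\in\CO$. Then $F_\bc\subset\Omega_{K,\tau}$ and $\Theta_{K,\tau}(F_\bc)=\tau U^+_{v,>0}\times U^-_{w,>0}\tau$.
\end{proposition}

\begin{proof}
Assume first that $\a_i(\tau)>1$ for all $i\in K$. Let $g\in F_\bc$, so that $l=g_K$. By \S\ref{facts}(b) and its transpose, $y$ and an unnormalized $x$ exist in $G_{\ge0}$. Since then $[xy]\in T_{>0}$, the normalized $x$ is in $G_{\ge0}$ too. Right multiplication by $y$ does not change the index $v$ of a cell, and left multiplication by $x$ does not change $w$. So \eqref{bpm} gives $b^+\in\tau U^+_{v,>0}$ and $b^-\in U^-_{w,>0}\tau$.

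Now take any $(b^+,b^-)\in\tau U^+_{v,>0}\times U^-_{w,>0}\tau$. We have
$$p=\lim_{n\to\infty}\tau^{-n}(b_K^+)^n\in U^+_{\ge0},\qquad m=\lim_{n\to\infty}(b_K^-)^n\tau^{-n}\in U^-_{\ge0}.$$
Hence $mp\in L_{K,\ge0}\subset TU_K^+U_K^-$, and $\Theta_{K,\tau}\i(b^+,b^-)$ is defined. By \eqref{bpm} it is a real point of $B^-vB^-\cap B^+wB^+$. Let $\tau$ also vary, over all elements of $T_{>0}$ with $\a_i(\tau)>1$ for $i\in K$. We obtain a continuous map from a connected space to the real double Bruhat cell, and by the first paragraph its image contains $G_{v,w,>0}$. By \S\ref{facts}(a) the image equals $G_{v,w,>0}$. This settles the first case.

It remains to pass from $\tau$ to $s_i(\tau)$, for $i\in K$. Assume the result for $\tau$, and let $g\in F_\bc$ have data $x,y,m,p,b^\pm$. Put
$$\kappa=\a_i(\tau)\i-1\ne0,\qquad c=\kappa/\chi_i^+(b^+),\qquad c'=\kappa/\chi^-_i(b^-).$$
By Lemma \ref{refl}, the elements $y\,y_i(c)$ and $x_i(c')\,x$ show that $g\in\Omega_{K,s_i(\tau)}$. We must normalize the second one. The equations defining $p$ and $m$ give $\chi_i(p)=-1/c$ and $\chi_i(m)=-1/c'$. Since $L_{\{i\}}$ normalizes $R^\pm_{\{i\}}$, a computation in $SL_2$ gives
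$$[x_i(c')\,mp\,y_i(c)]=[x_i(c')y_i(-1/c')x_i(-1/c)y_i(c)]=\a_i^\vee(cc').$$
Here $cc'>0$, and we obtain
$$\Theta_{K,s_i(\tau)}(g)=\Big(\rho_i(b^+),\ \rho_i\big(\a_i^\vee(cc')\i\,b^-\,\a_i^\vee(cc')\big)\Big).$$
For fixed $b^+$, the map $b^-\mapsto\a_i^\vee(cc')\i b^-\a_i^\vee(cc')$ multiplies $\chi_i^-$ by $(cc')^2$, so it replaces $cc'$ by its inverse. It is therefore an involution of $U^-_{w,>0}\tau$. The result for $s_i(\tau)$ now follows from Lemma \ref{refl}.
\end{proof}

\subsection{The atlas}
Put $X=U^+_{\ge0}\times U^-_{\ge0}$, with cells $X_{(v,w)}=U^+_{v,>0}\times U^-_{w,>0}$. Through $(u^+,u^-)\mapsto u^-u^+$, the action of $A$ and the constructions of \S\ref{resc} apply to $X$. For $\tau\in Wt$ let $X^\tau$ be the union of the $X_{(v,w)}$ such that $\tau$ is $K(v,w)$-regular. It is closed in $X$. Put
$$O_\tau=\{g\in F_t;\tau\in\CO(g)\}.$$
For $g\in O_\tau$ write $\Theta_{K(g),\tau}(g)=(\tau u^+,u^-\tau)$ and set $\Theta_\tau(g)=(u^+,u^-)$.

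\begin{proposition}\label{atlas}
The sets $O_\tau$ form an open cover of $F_t$. The map $\Theta_\tau:O_\tau\to X^\tau$ is an $A$-equivariant homeomorphism, and it takes $F_{(v,w,\CO)}$ onto $X_{(v,w)}$ whenever $\tau\in\CO$.
\end{proposition}

\begin{proof}
Let $g_n\to g\in O_\tau$, with all $g_n$ in one piece $F_{(v',w',\CO')}$. Put $K=K(g)$ and $M=K(v',w')$. Then $K\subset M$ and $(g_n)_M\to g_M$. Semisimple classes are closed, so $g_M$ is $L_M$-conjugate to the elements of $\CO'$. By \S\ref{Q}, applied to $g_M$, it is also $L_M$-conjugate to $g_K$, hence to $\tau$. So $\tau\in\CO'$. As there are finitely many pieces, $O_\tau$ is open.

By Proposition \ref{pos}, $\Theta_\tau$ is an equivariant bijection which matches the pieces as stated. We claim that

(a) {\it if $g\in O_\tau$, $K=K(g)\subset M$ and $\tau$ is $M$-regular, then $g\in\Omega_{M,\tau}$ and $\Theta_{M,\tau}(g)=\Theta_{K,\tau}(g)$.}

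Let $x,y,b^\pm$ be the data of $g$ for $K$, and let $N^\pm$, $Q$ be attached to the cell of $g$. We have $y\i g_My=n^-b_K^+n^+$ with $n^\pm\in N^\pm\cap L_M$. The element $b_K^+$ is $L_K$-conjugate to $\tau$, so its centralizer in $N^-\cap L_M$ is trivial. By \S\ref{Q}(a), there is $\nu^-\in N^-\cap L_M$ with $(\nu^-)\i n^-b_K^+\nu^-=b_K^+$. Since $\nu^-$ commutes with $n^+$, the element $\tilde y=y\nu^-$ satisfies $\tilde y\i g_M\tilde y\in\tau U_M^+$. In the same way we find $\tilde x=\nu^+x$, with $\nu^+\in N^+\cap L_M$, such that $\tilde xg_M\tilde x\i\in U_M^-\tau$. We have $\tilde x\tilde y\in N^-xyN^+$, so $[\tilde x\tilde y]=1$. Finally $b^\pm\in Q$ and $N^\pm$ are normal in $Q$, so $g\tilde y\in U^-b^+$ and $\tilde xg\in b^-B^+$. By \eqref{bpm}, this proves (a).

For each $M$ such that $\tau$ is $M$-regular, the condition $K(v,w)\subset M$ defines a closed subset of $O_\tau$ and a closed subset of $X^\tau$. By (a) and \S\ref{chart}(a), $\Theta_\tau$ is a homeomorphism between them. These finitely many closed subsets cover $O_\tau$ and $X^\tau$, so $\Theta_\tau$ is a homeomorphism.
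\end{proof}

\subsection{Proof of Theorem \ref{cells}}
Part (1) follows from Proposition \ref{atlas}: to see whether $F_{(v',w',\CO')}$ meets $\overline{F_\bc}$, use the open set $O_{\tau'}$ for some $\tau'\in\CO'$.

For (2), let $g\in F_\bc$, and use the notation of \S\ref{Q} and \S\ref{chart}. With $k=yp\i=x\i m$ we have $k\i gk=n^-\tau n^+$, where $n^\pm\in N^\pm$, $\tau n^+=pb^+p\i$ and $n^-\tau=m\i b^-m$. Since $N^+$ and $N^-$ commute, conjugation by $N^+$ changes only $n^+$, and conjugation by $N^-$ changes only $n^-$. By \S\ref{Q}(a), we may so arrange that $n^\pm\in Z_{N^\pm}(\tau)$.

As $\tau$ is $K$-regular, $Z_{N^\pm}(\tau)$ is a maximal unipotent subgroup of $H^\pm=Z_{L_{J^\pm}}(\tau)$. The group $H^\pm$ has base $\Delta^\pm=\Delta_\tau\cap\Phi_{J^\pm}$, and $\Delta^+\cap\Delta^-=\emptyset$. By Proposition \ref{pos} and \S\ref{facts}(c), $n^\pm$ is regular unipotent in $H^\pm$. The regular unipotent elements of a Borel subgroup form one orbit under it. So after a further conjugation by $Z_{N^\pm}(\tau)$ we have $n^\pm=\exp(\sum_{\a\in\Delta^\pm}c_\a E_{\pm\a})$ with all $c_\a\ne0$. The roots in $\Delta^+\sqcup\Delta^-$ are linearly independent, so conjugation by $T$ makes all $c_\a$ equal to $1$. \qed

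\section{Regularity}

\subsection{Compactness}

\begin{lemma}\label{compact}
The space $\hat F_t$ is compact.
\end{lemma}

\begin{proof}
Write $u^\pm\in U^\pm_{\ge0}$ as products along a fixed reduced expression of $w_I$, and reorder $u^+u^-$ by \eqref{xy}. Each factor $x_i(\cdot)$ passes each factor $y_i(\cdot)$ once. This creates a factor $\a_i^\vee(1+ab)$, where $a,b\ge0$ are the current parameters, and $[u^+u^-]$ is the product of these factors. The current parameters differ from the original ones by fixed Laurent monomials in the numbers $1+ab$ created earlier. Two things follow. First, $\l([u^+u^-])\ge1$ for each dominant weight $\l$. Second, if $[u^+u^-]$ stays in a compact subset of $T_{>0}$, then all the numbers $1+ab$ are bounded, and hence so are the products $\chi_i(u^+)\chi_i(u^-)$.

By the first statement, $\l([gg'])\ge\l([g])\l([g'])$ on $G_{\ge0}$. Now $\l([g])$ is a matrix coefficient of the irreducible representation $V_\l$ of highest weight $\l$. For $g\in F_t$, the inequalities $\l([g])^n\le\l([g^n])$ therefore show that $\l([g])$ is at most the spectral radius of $t$ on $V_\l$.

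For a lower bound, write $g=u_1^+s_1u_1^-$, so that $\l([g])\ge\l(s_1)$. Choose $\epsilon\in T$ with all $\a_i(\epsilon)=-1$. Then $\epsilon g\i\epsilon\i\in F_{t\i}$ and $[\epsilon g\i\epsilon\i]=s_1\i$, so $\l(s_1)\i$ is bounded above. Hence $[g]$ stays in a compact subset of $T_{>0}$ for $g\in F_t$.

The same holds on $F_{t^2}$. For $g=u^-su^+$ we have $[g^2]=[g]^2[u^+u^-]$, so the products $\chi_i^+\chi_i^-$ are bounded on $F_t$. Thus $\chi^\pm$ are bounded on the closed set $\hat F_t$, and the properness of $\chi$ finishes the proof.
\end{proof}

\subsection{Two topological lemmas}

\begin{lemma}\label{ball}
A compact topological manifold with boundary $M$, whose interior is homeomorphic to $\BR^n$, is a closed ball.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. The boundary has a collar \cite{Br62}. The sets $\partial M\times(0,\epsilon)$ and the complements of large balls are two cofinal systems of neighbourhoods of infinity in $\BR^n$. Within each system the inclusions are homotopy equivalences, so $\partial M$ is homotopy equivalent to $S^{n-1}$. By the topological Poincar\'e conjecture, which is known in all dimensions (see \cite[\S3.2]{GKL}), $\partial M\cong S^{n-1}$. A parallel copy of $\partial M$ is a bicollared sphere in $\BR^n$, so it bounds a closed ball \cite{Br60}. The manifold $M$ is the union of this ball and a collar.
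\end{proof}

\begin{lemma}\label{cone}
Let the multiplicative monoid $\BR_{\ge0}$ act continuously on a locally compact metrizable space $Y$, with $0\cdot Y=\{o\}$. Then $(Y-\{o\})/\BR_{>0}$ is compact and metrizable, and $Y$ is the open cone over it.
\end{lemma}

\begin{proof}
If $y\ne o$, then $ay$ leaves every compact set as $a\to\infty$; otherwise $y=a\i(ay)$ would tend to $o$ along a subsequence. Choose a continuous $\phi:Y\to[0,1]$ which is $0$ near $o$ and $1$ outside a compact set. The function $f(y)=\int_0^\infty\phi(ay)a^{-2}da$ is continuous, is positive away from $o$, and satisfies $f(ay)=af(y)$. So $f\i(1)\cong(Y-\{o\})/\BR_{>0}$. This space is compact, because each orbit in $Y-\{o\}$ meets the boundary of a compact neighbourhood of $o$. The natural map from the open cone over $f\i(1)$ to $Y$ is a proper continuous bijection.
\end{proof}

\subsection{The local model}
We apply \S\ref{flag} to $G\times G$, with the opposite pinning on the first factor. We write $\xi,\eta,\zeta$ for elements of $W\times W$. Then $X_\zeta=\CB_{1,\zeta}$ and $\overline{X_\zeta}=Z_{1,\zeta}$. The positive torus acts through $A\times A$, which contains our group $A$ as $\{(c,c\i)\}$. It also contains the scalars $\BR_{>0}$. Their action on $Z_{\xi,\zeta}$ extends to $\BR_{\ge0}$, and $0$ sends everything to the point $\CB_{\xi,\xi}$.

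Let $D$ be either the trivial group or $A$. If $D$ is trivial, we call every $\xi$ {\it admissible}; if $D=A$, we call the balanced $\xi$ admissible. Let $D_\xi$ be the kernel of the action of $D$ on $X_\xi$. For admissible $\xi\le\zeta$ put $E_{\xi,\zeta}=\CB_{\xi,\zeta}/D_\xi$. It is a Euclidean space.

\begin{proposition}\label{model}
Let $\xi\le\zeta$ be admissible. Then $Z_{\xi,\zeta}$ has a reduction for $D_\xi$, and $Y_{\xi,\zeta}=Z_{\xi,\zeta}\git D_\xi$ is a topological manifold with boundary whose interior is $E_{\xi,\zeta}$.
\end{proposition}

For trivial $D$ this is known from \cite{GKL,BH}. The proof treats both cases together.

\begin{proof}
We first show that

(a) {\it $Z_{\xi,\zeta}$ has a reduction which preserves the star of each admissible $\eta$, and $Y_{\xi,\zeta}$ is the disjoint union of the $E_{\xi,\eta}$ with $\eta\in[\xi,\zeta]$ admissible.}

For trivial $D$, take the identity. Let $D=A$, and let $K$ be the common support of the two components of $\xi$, so that $D_\xi=A_{I-K}$. For $z\in X$ put $\beta(z)=z\<e\>$, where $e_i=d_i(z)$ for $i\in K$ and $e_i=0$ otherwise. By \S\ref{resc} this is a reduction for $D_\xi$. Let $z\in X_\eta$ with $\eta\ge\xi$. Then $\beta(z)\in Az_{K(\eta)}$, so $\beta(z)$ lies in the cell of the largest balanced element below $\eta$. If $\eta$ is balanced, then $\beta(z)\in D_\xi z$. In particular $\beta$ preserves the star in $Z_{1,\zeta}$ of each balanced $\eta\in[\xi,\zeta]$. By \S\ref{flag}(b), the star of $\xi$ is $X_\xi\times Z_{\xi,\zeta}$. A fibre $\{z_0\}\times Z_{\xi,\zeta}$ is closed in this star and $D_\xi$-stable, so it is preserved by $\beta$. This proves (a).

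We now use induction on $\ell(\zeta)-\ell(\xi)$, the case $\xi=\zeta$ being trivial. Let $\xi<\eta\le\zeta$ with $\eta$ admissible. The star of $\eta$ in $Z_{\xi,\zeta}$ is $\CB_{\xi,\eta}\times Z_{\eta,\zeta}$. The group $D_\xi$ acts on the first factor by translations, with kernel $D_\eta$, because $X_\eta\cong X_\xi\times\CB_{\xi,\eta}$. Divide first by a complement of $D_\eta$ in the vector group $D_\xi$, using a linear slice in $\CB_{\xi,\eta}$, and then by $D_\eta$. By (a), this shows that the open subset $\bigsqcup_{\eta'\ge\eta}E_{\xi,\eta'}$ of $Y_{\xi,\zeta}$ is homeomorphic to
$$E_{\xi,\eta}\times Y_{\eta,\zeta},$$
with $E_{\xi,\zeta}$ corresponding to $E_{\xi,\eta}\times E_{\eta,\zeta}$.

The scalars commute with $D_\xi$, so they act on $Y_{\xi,\zeta}$, which is a closed subset of $Z_{\xi,\zeta}$. By Lemma \ref{cone}, $Y_{\xi,\zeta}$ is the open cone over a compact space $\Lambda$. The projection $E_{\xi,\eta}\times Y_{\eta,\zeta}\to E_{\xi,\eta}$ commutes with the scalars. They act on $E_{\xi,\eta}$ by translations, and nontrivially, since they fix only the vertex of the cone. So $\Lambda$ is covered by open sets homeomorphic to $(E_{\xi,\eta}/\BR_{>0})\times Y_{\eta,\zeta}$. By induction, $\Lambda$ is a manifold with boundary whose interior is the Euclidean space $E_{\xi,\zeta}/\BR_{>0}$. By Lemma \ref{ball} it is a closed ball. Hence $Y_{\xi,\zeta}$ is a closed half space with interior $E_{\xi,\zeta}$.
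\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}
Let $S_1^\pm\subset I$ be disjoint, with union $S_1$. Let $F'$ be the open union of cells of $F_t$ on which $\chi_i^\pm>0$ for all $i\in S_1^\pm$. By \S\ref{resc}, $F'/A_{S_1}$ is homeomorphic to the slice of $F_t$ on which $d_i=\pm1$ for $i\in S_1^\pm$. Consider the open subset of $\hat F_t$ on which $\pm d_i>0$ for $i\in S_1^\pm$ and $|d_i|<1$ for $i\notin S_1$. Record the numbers $|d_i|$ for $i\in S_1$, rescale these $d_i$ to $\pm1$, and stretch the other $d_i$ by $\tanh\i$. By \S\ref{resc}, this is a homeomorphism from our open subset onto
\begin{equation}\label{corner}
(0,1]^{S_1}\times F'/A_{S_1}.
\end{equation}
The piece $\hat F_{\bc,S^+,S^-}$ meets this open subset only if $S^\pm\subset S_1^\pm$ and $F_\bc\subset F'$. In that case, with $S=S^+\cup S^-$, the intersection is $\{1\}^S\times(0,1)^{S_1-S}\times F_\bc/A_{S_1}$.

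Together with Theorem \ref{cells}(1), this gives the closure relations. Taking $S_1^\pm=S^\pm$ and using Proposition \ref{atlas}, we also get $\hat F_{\bc,S^+,S^-}\cong X_\zeta/A_S$, where $\bc=(v,w,\CO)$ and $\zeta=(v,w)$. The action of $A_S$ is free, so this is a Euclidean space of the stated dimension.

By Proposition \ref{atlas}, $\overline{F_\bc}$ is covered by the open sets $\overline{F_\bc}\cap O_\tau\cong Z_{1,\zeta}$ with $\tau\in\CO$. By \S\ref{flag}(b), $(\overline{F_\bc}\cap F')/A_{S_1}$ is therefore covered by open sets
$$(X_\eta\times Z_{\eta,\zeta})/A_{S_1}\cong(X_\eta/A_{S_1})\times Z_{\eta,\zeta},$$
where $A_{S_1}$ acts freely on $X_\eta$. By Proposition \ref{model} with $D$ trivial, $(\overline{F_\bc}\cap F')/A_{S_1}$ is a manifold with boundary whose interior is $F_\bc/A_{S_1}$. By \eqref{corner}, the closure of $\hat F_{\bc,S^+,S^-}$ is then a manifold with boundary whose interior is $\hat F_{\bc,S^+,S^-}$. By Lemmas \ref{compact} and \ref{ball} it is a closed ball.

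If $t$ is regular, then $\CP_t$ has the largest element $(w_I,w_I,Wt)$. So $\hat F_t$ is the closure of one cell, of dimension $2\ell(w_I)=|\Phi|$. \qed

\subsection{Proof of Theorem \ref{main} (2)}
Only balanced cells meet $F_t^\bal$. Let $\bc=(v,w,\CO)$ be balanced, $\zeta=(v,w)$ and $\tau\in\CO$. The reduction $g\mapsto g\<0\>$ does not change $\CO(g)$, so it preserves $\overline{F_\bc}\cap O_\tau$. By Proposition \ref{atlas},
$$\overline{F_\bc}\cap O_\tau\cap F_t^\bal\cong Z_{1,\zeta}\git A,$$
and $F_\bc\cap F_t^\bal$ corresponds to $X_\zeta/A$. The latter is a Euclidean space of dimension $\ell(v)+\ell(w)-|\supp(v)|$. By Proposition \ref{model} with $D=A$, the compact space $\overline{F_\bc}\cap F_t^\bal$ is a manifold with boundary whose interior is $F_\bc\cap F_t^\bal$. So it is the closure of this cell, and by Lemma \ref{ball} it is a closed ball. The face poset is given by Theorem \ref{cells}(1). For regular $t$, take $\bc=(w_I,w_I,Wt)$. \qed

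\smallskip

If $t$ is regular and $v,w$ are Coxeter elements, the balanced triples below $(v,w,Wt)$ correspond to the cosets $W_Kz$ with $K\subset I$ and $z\in W$. So this closed cell of $F_t^\bal$ is isomorphic to the $W$-permutohedron.

\subsection{Proof of Theorem \ref{main} (3)}
An element $g\in F_t^\bal$ equals $g_{K(g)}$, so it is conjugate to $t$ and lies in $\overline C$. The maps $g\mapsto g\<(a\,d_i(g))_i\>$, for $0\le a\le1$, move $g$ inside $\overline{Ag}$. They give a deformation retraction of each of $F_t$, $\hat F_t$ and $\overline C\cap G_{\ge0}$ onto $F_t^\bal$.

By (2), $F_t^\bal$ is homeomorphic to the order complex of the poset of balanced triples. The map $(v,w,\CO)\mapsto(w_K,w_K,\CO)$, with $K=\supp(v)$, is a closure operator on this poset. So $F_t^\bal$ is homotopy equivalent to the order complex of its image. The image is the set $\Pi$ of pairs $(K,\CO)$, with $\CO\subset Wt$ a free $W_K$-orbit, ordered by inclusion.

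We may assume that all $\a_i(t)\ge1$. The stabilizer of $t$ is then some $W_J$. If $J=\emptyset$, then $\Pi$ has a largest element and we are done. Let $J\ne\emptyset$. The simplices of the Coxeter complex are indexed by the cosets $z\i W_K$ with $K\ne I$, and the orbit $W_Kzt$ corresponds to the $W_J$-orbit of the simplex $z\i W_K$. The orbit $W_Kzt$ is free if and only if this simplex lies on no reflecting hyperplane of $W_J$. Hence $\Pi$ is opposite to the poset of open simplices contained in the region $\{\a_j>0\text{ for all }j\in J\}$ of the sphere. An open union of open simplices retracts by deformation onto the order complex of those simplices. Our region is the intersection of the sphere with a nonempty open convex cone not containing $0$, so it is contractible. \qed

\section{Jordan decomposition}

\subsection{A counterexample}
Let $g\in G_{\ge0}$ and $H=Z_G(g_s)$. For an irreducible representation $V$ of $G$, let $V(g)$ be the generalized eigenspace of $g$ for its largest eigenvalue. It is an irreducible representation of $H$ \cite[\S3.1]{HL}. For simply laced $G$, let $V_{\ge0}$ be the cone spanned by the canonical basis. A pinning of $H$ and a highest weight vector define a cone $V(g)_{\ge0}$ in the same way. Conjecture 3.1 of \cite{HL} asks for a pinning of $H$, taken up to a natural equivalence, such that $g_u\in H_{\ge0}$ and
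$$V(g)_{\ge0}=V(g)\cap V_{\ge0}\quad\text{for all }V.$$

Take $G=GL_4$, $V=\BC^4$ with its standard basis $e_1,\dots,e_4$, and
$$g=\begin{pmatrix}2&0&0&0\\1&2&0&0\\0&1&2&0\\0&0&1&1\end{pmatrix}\in G_{\ge0}.$$
Then $V(g)$ is the image of $g-1$, which is the hyperplane $z_1+z_3=z_2+z_4$. The cone $V(g)\cap V_{\ge0}$ has four extreme rays, through $e_1+e_2$, $e_2+e_3$, $e_3+e_4$ and $e_1+e_4$. A cone spanned by a basis of $V(g)$ has only three. So the conjecture is false as stated.

The example also contradicts the equalities of cones asserted in Lemma 3.2 and Proposition 3.3 of the arXiv version of \cite{HL}: the element $y_1(1)y_2(1)y_3(1)$ sends $e_1-e_2+e_3$ to $e_1+e_4$. We do not use these two statements.

\subsection{The corrected statement}
Let $G$ be arbitrary again. Write $g_s=hth\i$ with $t\in T_{>0}$ and all $\a_i(t)\ge1$, and put $J=\{i;\a_i(t)=1\}$. The point $\pi=hP_J^+$ of $G/P_J^+$ depends only on $g_s$. Its stabilizer $P$ is a parabolic subgroup with Levi subgroup $H$.

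\begin{theorem}\label{jordan}
Let $g\in G_{\ge0}$. There is a pinning of $H$, depending only on $g_s$, with the following properties.

(1) $H\cap G_{\ge0}\subset H_{\ge0}$, and $g_s,g_u\in H_{\ge0}$.

(2) A Borel subgroup $B\subset P$ of $G$ is totally nonnegative if and only if $B\cap H$ is a totally nonnegative Borel subgroup of $H$.

(3) If $G$ is simply laced and $V$ is irreducible, then $V(g)_{\ge0}\subset V(g)\cap V_{\ge0}$ for a suitable choice of highest weight vector of $V(g)$.
\end{theorem}

\subsection{Two lemmas}
Fix a reduced expression of each $w\in W^J$. For $v\in W^J$ put
$$\CG_v=\bigsqcup_{w\in W^J,\ w\ge v}\CG_{v,w},\qquad\CX_v=\CG_v\,L_{J,\ge0}\,R_J^+.$$
Products of this kind occur in He's description of the totally nonnegative wonderful compactification \cite{He}. The union of the Schubert cells indexed by $W^J$ maps injectively to $G/P_J^+$. By \S\ref{flag}(a), so does $\CG=\bigsqcup_{v\in W^J}\CG_v$. For $w\in W^J$ and $z\in W_J$, we use a reduced expression of $wz$ which begins with the chosen one of $w$.

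\begin{lemma}\label{stable}
The set $\CX_v$ is stable under left multiplication by $T_{>0}U^-_{\ge0}$, and $x_i(a)\CX_v\subset\CX_{\min(v,s_iv)}$ for $a>0$.
\end{lemma}

\begin{proof}
We first show that

(a) {\it if $v\in W^J$, $k\in U^-\dot v$ and $kB^+\in\CB_{\ge0}$, then $k\in\CX_v$.}

By \S\ref{flag}(a), $kB^+=k'B^+$ for some $k'\in\CG_{v,wz}$ with $w\in W^J$ and $z\in W_J$. Since $v\in W^J$, no letter of $z$ contributes a factor $\dot s_i$, so $k'\in\CG_vL_{J,\ge0}$. Also $k'\in U^-\dot v$, so $k'^{-1}k\in B^+\cap\dot v\i U^-\dot v\subset R_J^+$. This proves (a).

Let $\gamma\in\CG_v$. Recall that $G_{\ge0}\gamma B^+\subset\CB_{\ge0}$. So (a) gives the first assertion. For the second it suffices, by (a), to show that $x_i(a)\gamma\in U^-\dot v'(B^+\cap L_{J,\ge0})R_J^+$, where $v'=\min(v,s_iv)\in W^J$.

If $z\in W$ and $z(\a_j)=\a_i$, then $\dot z$ conjugates $x_j(b)$ to $x_i(b)$ and $y_j(b)$ to $y_i(b)$. Moving the factors $\dot s_j$ of $\gamma$ to the right, we therefore get $\gamma\in R^-_{\{i\}}y_i(b)\dot v$ with $b\ge0$. Hence $x_i(a)\gamma\in U^-x_i(a)y_i(b)\dot v$.

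Suppose $s_iv>v$. By \eqref{xy}, $x_i(a)\gamma\in U^-\dot v\,T_{>0}\,\dot v\i x_i(a')\dot v$ with $a'>0$. The root $v\i(\a_i)$ is positive. If it lies in $\Phi_J$, then it is simple, because $v\in W^J$. So $\dot v\i x_i(a')\dot v$ lies in $R_J^+$ or equals $x_j(a')$ with $j\in J$.

Suppose $s_iv<v$. The root subgroup of $-v\i(\a_i)=v'^{-1}(\a_i)$ lies in $R_J^+$. Using $x_i(a)\dot s_i=y_i(1/a)\a_i^\vee(a)x_i(-1/a)$, we obtain $x_i(a)\gamma\in U^-\dot v'T_{>0}R_J^+$.
\end{proof}

The proof of the next lemma uses an argument familiar from the theory of control sets of semigroups.

\begin{lemma}\label{attr}
We have $\pi\in G_{\ge0}\,\dot zP_J^+/P_J^+$ for some $z\in W^J$.
\end{lemma}

\begin{proof}
Let $J^\pm$ and $Q$ be attached to the cell of $g$ as in \S\ref{Q}, and choose $z\in W^J$ with $z(t)\in\CO(g)$. Then $\pi$ lies in the $Q(\BR)$-orbit $M$ of $\pi_0=\dot zP_J^+$. The cell $Q_{>0}=G_{w_{J^+},w_{J^-},>0}$ has the same dimension as $Q(\BR)$. So it is open in $Q(\BR)$ and Zariski dense in $Q$. It contains all large powers of $g$, and these fix $\pi$. The orbit $M$ is locally closed, so its orbit maps are open. Hence $Q_{>0}\i\,\pi$ is a neighbourhood of $\pi$ in $M$.

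The eigenvalues of $h\i gh$ on the Lie algebra of $R_J^-$ lie in $(0,1)$. So $g^n\pi'\to\pi$ for all $\pi'$ in the Zariski open set $hR_J^-P_J^+/P_J^+$. This set contains $q\pi_0$ for some $q\in Q_{>0}$, by Zariski density. For large $n$ we get $g^nq\pi_0\in Q_{>0}\i\,\pi$, and so $\pi\in G_{\ge0}\,\pi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{jordan}}
For $z\in W^J$ we have $\dot z\in\CG_z$. By the two lemmas, $\pi=\gamma P_J^+$ for a unique $\gamma\in\CG$, say $\gamma\in\CG_{v,w}$. There is a unique $h\in\gamma R_J^+$ with $g_s=hth\i$. We give $H=hL_Jh\i$ the pinning obtained from that of $L_J$ by conjugation with this $h$. It depends only on $g_s$.

(1) Let $g'\in H\cap G_{\ge0}$. By Lemma \ref{stable}, $g'h\in\gamma'L_{J,\ge0}R_J^+$ with $\gamma'\in\CG$. Since $g'$ fixes $\pi$, we have $\gamma'=\gamma$. Hence $h\i g'h\in L_J\cap L_{J,\ge0}R_J^+=L_{J,\ge0}$. In particular $g\in H_{\ge0}$. As $g_s^{\pm1}=ht^{\pm1}h\i\in H_{\ge0}$, we also have $g_u\in H_{\ge0}$.

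(2) The points of $\CB_{\ge0}$ over $\pi$ lie in the Schubert cells of the elements $wz$ with $z\in W_J$. By \S\ref{flag}(a) they have the form $\gamma'\gamma''B^+$, where $\gamma'\in\CG_{v',w}$ for some $v'\le w$, and $\gamma''\in L_J$ is the product of the factors attached to the letters of $z$. Since $w\in W^J$, such a point lies over $\pi$ exactly when $\gamma'=\gamma$, and then $v'=v$. For $z'\in W_J$ and $j\in J$ we have $vz'<vz's_j$ if and only if $z'<z's_j$, because $v\in W^J$. So the possible $\gamma''$ are exactly the elements of the sets $\CG_{z',z}$ with $z'\le z$ in $W_J$. These parametrize the totally nonnegative flag variety of $L_J$. Since $\gamma\gamma''B^+=h\gamma''B^+$, (2) follows.

(3) Let $V_J\subset V$ be the $L_J$-submodule generated by the highest weight vector. Its canonical basis is part of that of $V$, and $R_J^+$ acts trivially on it. We have $V(g)=hV_J$, and we take $V(g)_{\ge0}=hV_{J,\ge0}$. By Lemma \ref{stable}, there are elements $u\in U^+_{\ge0}$, arbitrarily close to $1$, with $uh\in\CX_1\subset G_{\ge0}R_J^+$. Since $G_{\ge0}$ preserves $V_{\ge0}$ \cite[\S3.2]{Lu94}, we get $uhV_{J,\ge0}\subset V_{\ge0}$. Letting $u\to1$ proves (3). \qed

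\end{document}
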